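\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{latexsym,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\vec n}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Equilibria of thin shells beyond the von K\'arm\'an scaling]
{Convergence of equilibria of thin elastic shells\\ beyond the von K\'arm\'an scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

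\begin{abstract}
We study the limits of possibly non-minimizing equilibria of $3$d nonlinear elasticity on shells whose thickness $h$ tends to $0$. Earlier convergence theorems for plates and shells require the elastic energy to be $O(h^4)$. We prove convergence to the linear bending theory under the bound $o(h^{8/3})$ for elliptic shells, and $o(h^{10/3})$ for a class of hyperbolic shells. For elliptic shells every scaling $h^\beta$, $\beta>2$, is allowed if the energy does not concentrate at the length scale $\sqrt h$. For arbitrary geometry the exponent $4$ cannot be lowered: for each $2\le\beta<4$, a flat plate has equilibria whose limit is not a critical point of the $\Gamma$-limit. All results allow energy densities that blow up under total compression. In particular, we remove the linear growth assumption on the stress from Lewicka's theorem on von K\'arm\'an shells.
\end{abstract}

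\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Theories of plates and shells arise from three-dimensional elasticity as $\Gamma$-limits. They form a hierarchy, indexed by the exponent $\beta$ in the scaling $h^\beta$ of the energy with the thickness \cite{FJMgeo, FJMhier, lemopa1, lemopa2, Yao}. Such results describe minimizers, and the remaining equilibria need a separate argument.

For beams and rods, convergence of equilibria is known in the nonlinear bending regime \cite{MoMuS, MoMu}. For two-dimensional limits, it was proved by M\"uller and Pakzad \cite{MuPa} for plates and by Lewicka \cite{Lew} for shells of arbitrary geometry, when the stress grows linearly. Mora and Scardia \cite{MoSc} treated plates under a physical growth condition; see also \cite{LeLi} for incompressible plates and \cite{QiYa} for the dynamics of shells. All these results on plates and shells need $\beta\ge4$. The range $2\le\beta<4$ is listed as open in \cite{MoSc}, even for linearly growing stress, and we know of no later result in it. We show here that in this range the answer depends on the geometry: convergence fails for plates, and it persists for curved shells.

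\medskip

Let $S\subset\R^3$ be a compact, connected, oriented $\mathcal C^{1,1}$ surface with Lipschitz (possibly empty) boundary. We call $S$ \emph{smooth} if it is a region with Lipschitz boundary in a $\mathcal C^\infty$ surface. Write $\n$ for the unit normal, $\Pi=\nabla\n$ and $P=\Id-\n\otimes\n$. Gradients of vector fields on $S$ are $3\times3$ matrices vanishing on $\n$, and $F_{tan}$ is the tangential minor of a matrix $F$. On the shell $S^h=\{x+t\n(x);\ x\in S,\ |t|<h/2\}$ consider the energies:
\[
E^h(u)=\frac1h\int_{S^h}W(\nabla u),\qquad J^h(u)=E^h(u)-\frac1h\int_{S^h}f^h\cdot u .
\]
As in \cite{Lew}, the forces are $f^h(x+t\n)=h\sqrt{e^h}\det(\Id+t\Pi)^{-1}f(x)$, where $e^h>0$, $f\in L^2(S,\R^3)$ and $\int_Sf=0$. The density $W:\R^{3\times3}\to[0,\infty]$ is $\mathcal C^2$ near $SO(3)$, and for some $c>0$:
\begin{equation}\label{W}
W(R)=0,\quad W(RF)=W(F),\quad W(F)\ge c\dist^2(F,SO(3))\qquad\forall R\in SO(3)\ \ \forall F.
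\end{equation}
We always assume one of the following two growth conditions. Each comes with its own notion of an \emph{equilibrium} $u\in W^{1,2}(S^h,\R^3)$ of finite energy.
\begin{itemize}
\item[(G1)] $W$ is finite and differentiable, and $|DW(F)|\le C(W(F)+1)$. An equilibrium satisfies, for all Lipschitz $\varphi:S^h\to\R^3$:
\begin{equation}\label{eq1}
\int_{S^h}DW(\nabla u):\nabla\varphi=\int_{S^h}f^h\cdot\varphi .
\end{equation}
\item[(G2)] $W=+\infty$ on $\{\det F\le 0\}$, while on $\{\det F>0\}$ it is $\mathcal C^1$ and $|DW(F)F^T|\le C(W(F)+1)$. An equilibrium satisfies, for all bounded $\phi\in\mathcal C^1(\R^3,\R^3)$ with bounded gradient:
\begin{equation}\label{eq2}
\int_{S^h}DW(\nabla u)(\nabla u)^T:(\nabla\phi)(u)=\int_{S^h}f^h\cdot\phi(u).
\end{equation}
\end{itemize}
The setting (G2) is due to Ball \cite{Ball} and is the one used in \cite{MoSc}. We consider sequences $u^h$ such that:
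\begin{equation}\label{hyp}
u^h\text{ is an equilibrium},\qquad E^h(u^h)\le Ce^h,\qquad e^h\le Ch^\beta\ \text{ for some }\beta>2 .
\end{equation}

The space $\V$ of infinitesimal isometries consists of those $V\in W^{2,2}(S,\R^3)$ for which $\nabla V=AP$ with some $A\in W^{1,2}(S,so(3))$. We write $\tilde A$ for the field associated with $\tilde V\in\V$, and set:
\[
\K V=(\nabla(A\n)-A\Pi)_{tan}.
\]
Let $\mathcal B$ be the $L^2$ closure of $\{\sym\nabla w;\ w\in W^{1,2}(S,\R^3)\}$, where $\sym\nabla w$ is the symmetric part of $(\nabla w)_{tan}$. Let $\mathcal L_3=D^2W(\Id)$, and let $\mathcal L_2=\mathcal L_2(x,\cdot)$ be the symmetric operator of the quadratic form:
\[
\mathcal Q_2(x,F_{tan})=\min\{\mathcal L_3\tilde F:\tilde F;\ \tilde F_{tan}=F_{tan}\}.
\]
Both operators depend only on the symmetric parts of their arguments.

By \cite{lemopa1}, the energy bound in (\ref{hyp}) yields $Q^h\in SO(3)$ and $c^h\in\R^3$ such that, along a subsequence, $Q^h\to\bar Q$ and:
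\begin{equation}\label{Vh}
V^h(x)=\frac{h}{\sqrt{e^h}}\Big(\fint_{-h/2}^{h/2}(Q^h)^Tu^h(x+t\n)\,dt-c^h-x\Big)\longrightarrow V\in\V\quad\text{in }W^{1,2}(S).
\end{equation}
If $\sqrt{e^h}/h^2\to\kappa<\infty$, then also $h^{-1}\sym\nabla V^h\rightharpoonup B_{tan}\in\mathcal B$ weakly in $L^2(S)$. The question is which equations these limits satisfy. We begin with arbitrary surfaces.

\begin{theorem}\label{th-vK}
Assume (\ref{hyp}) and $\sqrt{e^h}/h^2\to\kappa<\infty$. Then $(V,B_{tan})$ solves the Euler--Lagrange equations of the von K\'arm\'an functional on $S$. Namely, with $\Sigma=\mathcal L_2(B_{tan}-\frac\kappa2(A^2)_{tan})$, for all $\tilde B_{tan}\in\mathcal B$ and $\tilde V\in\V$:
\begin{gather}
\int_S\Sigma:\tilde B_{tan}=0,\label{EL1}\\
-\kappa\int_S\Sigma:(A\tilde A)_{tan}+\frac1{12}\int_S\mathcal L_2(\K V):\K\tilde V=\int_Sf\cdot\bar Q\tilde V.\label{EL2}
\end{gather}
\end{theorem}

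Our main result concerns energies larger than $h^4$. We call $S$ \emph{elliptic} if $\Pi$ is definite on every tangent plane, up to the boundary.

\begin{theorem}\label{th-ell}
Let $S$ be smooth, elliptic and homeomorphic to a disc. Assume (\ref{hyp}) and one of the following:
\begin{itemize}
\item[(i)] $e^h=o(h^{8/3})$;
\item[(ii)] $\beta>2$ is arbitrary, and $\displaystyle\sup_{x\in S}\frac1h\int_{S^h\cap B(x,\sqrt h)}W(\nabla u^h)=o(h^3)$.
\end{itemize}
Then:
\begin{equation}\label{ELlin}
\frac1{12}\int_S\mathcal L_2(\K V):\K\tilde V=\int_Sf\cdot\bar Q\tilde V\qquad\forall\tilde V\in\V .
\end{equation}
Equivalently, $V$ minimizes $\frac1{24}\int_S\mathcal Q_2(x,\K V)-\int_Sf\cdot\bar QV$ over $\V$.
\end{theorem}

The bending energy above is the $\Gamma$-limit found in \cite{lemopa2} for elliptic shells and $2<\beta<4$. Ellipticity is not needed to go below the exponent $4$. It is enough that the linear strain equation be solvable with a finite loss of derivatives.

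\begin{theorem}\label{th-loss}
Let $S$ be smooth and let $m\ge0$ be an integer. Suppose that $\V\cap W^{m+3,\infty}$ is dense in $\V$, and that for every symmetric tangential tensor field $B\in W^{m+2,\infty}(S)$ there is $w:S\to\R^3$ with:
\begin{equation}\label{loss}
\sym\nabla w=B,\qquad\|w\|_{W^{j,\infty}}\le C\|B\|_{W^{j+m,\infty}}\quad\text{for }j=1,2 .
\end{equation}
If (\ref{hyp}) holds and $e^h=o(h^{4-\frac4{m+5}})$, then $V$ satisfies (\ref{ELlin}).
\end{theorem}

By Yao's results \cite[Theorems 1.1, 1.2]{Yao}, these assumptions on $S$ hold with $m=1$ for smooth noncharacteristic regions of negative curvature. Such a region is the image of a rectangle under an embedding $\alpha(t,s)$ with $\Pi\alpha_t\cdot\alpha_t\ne0$ everywhere, and with $\Pi\alpha_s\cdot\alpha_s\ne0$, $\Pi\alpha_t\cdot\alpha_s=0$ on the two sides where $t$ is constant. An example is the graph of $x_1^2-x_2^2$ over a rectangle with sides parallel to the axes. For these shells (\ref{ELlin}) thus holds whenever $e^h=o(h^{10/3})$.

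Finally, some assumption on the geometry is necessary for every $\beta<4$.

\begin{theorem}\label{th-plate}
Let $S$ be the unit disc in $\R^2\times\{0\}$, $f=(|x|^2-\frac12)e_3$ and $e^h=h^\beta$ with $2\le\beta<4$. Suppose that $W$ is isotropic and that $E^h$ is weakly lower semicontinuous on $W^{1,2}$. Then there are equilibria $u^h$ with $E^h(u^h)\le Ce^h$ whose limit is not a critical point of the $\Gamma$-limit of $J^h/e^h$. More precisely, the limit is the unbent horizontal disc, and the limiting total energy has nonzero derivative along a smooth curve of admissible states through it.
\end{theorem}

The assumptions on $W$ are met both in the class (G2) and by a density with linearly growing stress (Remark \ref{rem-W}). The example also works with the clamped boundary conditions of \cite{MoSc} (Remark \ref{rem-clamp}). So the convergence left open there for $2\le\beta<4$ is false in general.

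\medskip

The obstacle beyond the von K\'arm\'an scaling is the following. When the equilibrium equation is tested with an infinitesimal isometry of $S$, the membrane stress enters with the unbounded factor $\sqrt{e^h}/h^2$. One would like to test instead with an infinitesimal isometry of the deformed mid-surface, but that surface has only $L^2$ bounds on its curvature. We therefore smooth it at a mesoscopic scale $\ell$, bend the smoothed surface, and carry the bending back by an infinitesimal rigid motion at each point. The resulting error is proportional to the distance between the two surfaces, rather than between their tangent planes. This gains a factor $\ell$.

In section \ref{sec2} we derive a balance law valid for all $\beta>2$ and prove Theorem \ref{th-vK}. Theorems \ref{th-ell} and \ref{th-loss} are proved in section \ref{sec3}, and Theorem \ref{th-plate} in section \ref{sec4}.

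\begin{remark}
(i) The assumption $|DW(F)|\le C(|F|+1)$ of \cite{Lew} implies (G1). Under (G1) the function $\log(1+W)$ is Lipschitz, so by dominated convergence (\ref{eq1}) says that the derivative of $J^h$ in the direction $\varphi$ vanishes. Hence both notions of equilibrium in \cite{Lew} are covered by Theorem \ref{th-vK}. For the definitions of $\kappa$ and $B_{tan}$, and for the mode of convergence to $B_{tan}$, we follow \cite[Theorem 2.1]{lemopa1}, on which \cite{Lew} relies at this point.

(ii) We do not claim that the exponents $8/3$ and $10/3$ are optimal. In particular, we do not know whether the non-concentration assumption in Theorem \ref{th-ell} (ii) can be dropped.
\end{remark}

\section{Convergence of equilibria in the von K\'arm\'an regime}\label{sec2}

Until the proof of Theorem \ref{th-vK} at the end of this section, we assume only (\ref{hyp}). Put $I=(-\frac12,\frac12)$ and:
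\[
\delta=\sqrt{e^h},\qquad\e=\delta/h,\qquad\gamma=(\beta-2)/4,\qquad\mu=h^{1+\gamma}.
\]
Then $\e\le Ch^{2\gamma}$, and so:
\begin{equation}\label{scales}
\mu=o(h),\qquad\e\,(|\log h|+h/\mu)\to0 .
\end{equation}
We need the following compactness result.

\begin{lemma}\label{compact}\cite[Section 3 and Lemma 4.1]{lemopa1}
There are $Q^h\in SO(3)$, $c^h\in\R^3$ and $R=R^h\in W^{1,2}(S,SO(3))$ with $\int_SV^h=0$ and $\|R-\Id\|_{W^{1,2}}\le C\e$, such that the following holds along a subsequence. Write $u=(Q^h)^Tu^h-c^h$ and define $F$, $G^h$ on $S\times I$ by:
\[
F(x,s)=\nabla u(x+hs\n)=R(x)\big(\Id+\delta G^h(x,s)\big).
\]
\begin{enumerate}
\item[(i)] $Q^h\to\bar Q$, (\ref{Vh}) holds, and $(R-\Id)/\e\rightharpoonup A$ in $W^{1,2}(S)$, where $\nabla V=AP$.
\item[(ii)] $G^h\rightharpoonup G$ in $L^2(S\times I)$, and $G_{tan}(x,s)=G_0(x)+s\,\K V(x)$ for some $G_0\in L^2(S)$.
\item[(iii)] If $\e/h\to\kappa<\infty$, then $h^{-1}\sym\nabla V^h\rightharpoonup B_{tan}\in\mathcal B$ in $L^2(S)$, and $\sym G_0=B_{tan}-\frac\kappa2(A^2)_{tan}$.
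\end{enumerate}
\end{lemma}

By frame indifference, $u$ is an equilibrium for the force $(Q^h)^Tf^h$. Differentiating in (\ref{Vh}) gives:
\begin{equation}\label{gradV}
\nabla V^h=\frac1\e(R-\Id)P+hR\int_IG^h(\Id+hs\Pi)P\,ds .
\end{equation}

We also need smoothing operators. Fix a $\mathcal C^{1,1}$ partition of unity $\{\psi_i\}$, subordinate to charts in which $S$ is a piece of a Lipschitz epigraph. If $S$ is smooth, take these to be smooth. In each chart choose a smooth compactly supported kernel $\rho$, with integral $1$ and vanishing first moments, supported in a cone so that convolution only uses values inside the epigraph. With $\rho_\ell=\ell^{-2}\rho(\cdot/\ell)$, set $\Sm_\ell v=\sum_i\rho_\ell*(\psi_iv)$, each term being computed in its chart. Then $\Sm_\ell$ is uniformly bounded on $W^{1,\infty}$, it converges strongly to the identity on $W^{k,2}$ for $k\le2$, and the standard convolution estimates read:
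\begin{align}
\|\Sm_\ell v-v\|_{W^{j,2}}&\le C\ell^{k-j}\|v\|_{W^{k,2}}&&0\le j\le k\le2,\label{S1}\\
\|\Sm_\ell v\|_{W^{j,\infty}}&\le C\ell^{k-j-1}\|v\|_{W^{k,2}}&&0\le k\le j\le2,\label{S2}\\
\|\Sm_\ell v\|_{W^{k-1,\infty}}&\le C|\log\ell|\,\|v\|_{W^{k,2}}&&k=1,2,\label{S3}\\
\|\Sm_\ell v-v\|_{L^\infty}&\le C\ell\,\|v\|_{W^{2,2}}.\label{S4}
\end{align}
The last two follow by summing $\Sm_rv-\Sm_{r/2}v$ over dyadic $r$. For smooth $S$, (\ref{S2}) holds for all $j\ge k$. The bounds (\ref{S2}) and (\ref{S4}) are local: at a point $x$ they only use the norm of $v$ on $S\cap B(x,C\ell)$.

Define the regularized mid-surface and director:
\[
U=\Sm_hV^h,\qquad y=\id+\e U,\qquad\nu=\n+\Sm_h(R\n-\n),\qquad H=\nabla y+\nu\otimes\n .
\]

\begin{lemma}\label{model}
There holds $\|U\|_{W^{2,2}}\le C$ and $\nabla U\to AP$ in $L^4(S)$. Moreover:
\begin{gather*}
\|y-\id\|_{W^{1,\infty}}+\|\nu-\n\|_{L^\infty}\le C\e|\log h|,\qquad\|\nu-\n\|_{W^{1,2}}\le C\e,\\
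h\|\nabla\nu\|_{L^\infty}\le C,\qquad\|F-H\|_{L^2(S\times I)}\le C\delta .
\end{gather*}
\end{lemma}
\begin{proof}
By (\ref{gradV}), in each chart $\nabla(\psi_iV^h)=X+hZ$, with $X$ bounded in $W^{1,2}$ and $Z$ bounded in $L^2$. The field $\rho_h*X+h\,\rho_h*Z$ is bounded in $W^{1,2}$, is at most $C|\log h|$ in $L^\infty$, and lies within $Ch$ of $X$ in $L^2$. This gives the bounds on $U$ and $y$, as well as $\|\nabla U-\nabla V^h\|_{L^2}\le Ch$. Convergence in $L^4$ follows by compact embedding. The bounds on $\nu$ come from (\ref{S1})--(\ref{S3}). Finally, (\ref{gradV}) and (\ref{S1}) give $\|\nabla y-RP\|_{L^2}+\|\nu-R\n\|_{L^2}\le C\e h=C\delta$, while $\|F-R\|_{L^2}\le C\delta$.
\end{proof}

The next lemma reduces both notions of equilibrium to one approximate identity. Discarding the stress on a small set is an idea of \cite{MoSc}, and Lipschitz truncation on thin domains was used in \cite{MoMuS, MoMu}. Here the truncation serves to invert the deformation, which makes every Lipschitz variation available in (\ref{eq2}).

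\begin{lemma}\label{trunc}
Let $\lambda>0$ be small and fixed. There are sets $\Omega^h\subset S^h$ with $|S^h\setminus\Omega^h|\le Ch\delta^2$ and $|\nabla u-\Id|\le2\lambda$ a.e.\ in $\Omega^h$, such that for all Lipschitz $\varphi$:
\begin{equation}\label{approx}
\Big|\int_{\Omega^h}DW(\nabla u):\nabla\varphi-\int_{S^h}f^h\cdot Q^h\varphi\Big|\le Ch\delta^2\|\varphi\|_{W^{1,\infty}(S^h)} .
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} Let $v=u-\id$, so that $|\nabla v|\le|R-\Id|+\delta|G^h|$. Where $|\nabla v|>\lambda$, one has $|\nabla v|^2\le4\delta^2|G^h|^2+C_p|R-\Id|^p$ for any $p\ge2$. For $p$ large, $\int_S|R-\Id|^p\le C\e^p\le C\delta^2$. Hence:
\[
\int_{\{|\nabla v|>\lambda\}}|\nabla v|^2\le Ch\delta^2 .
\]
The sets $S^h$ are uniformly bi-Lipschitz equivalent to the products $S\times(-h/2,h/2)$. So they are doubling and support the $L^1$ Poincar\'e inequality, with constants independent of $h$. With $\mathcal M$ the maximal function on $S^h$, it follows \cite[Theorem 3.2]{HaKo} that outside a null set:
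\[
|v(z)-v(z')|\le C_0|z-z'|\big(\mathcal M|\nabla v|(z)+\mathcal M|\nabla v|(z')\big),
\]
where $C_0$ does not depend on $h$. Let $\Omega^h=\{\mathcal M|\nabla v|\le2\lambda\}$, with that null set removed. The maximal inequality, applied to $|\nabla v|\chi_{\{|\nabla v|>\lambda\}}$, gives $|S^h\setminus\Omega^h|\le Ch\delta^2$. In particular:
\begin{equation}\label{bad}
\int_{S^h\setminus\Omega^h}(W(\nabla u)+1)\le Ch\delta^2 .
\end{equation}
Under (G1), the estimate (\ref{approx}) follows at once from (\ref{eq1}) and (\ref{bad}).

{\bf 2.} Assume (G2) and $4C_0\lambda\le1/2$. Extend $v_{|\Omega^h}$ to a $\frac12$-Lipschitz map $\bar v$ on $\R^3$. Then $\Phi=\id+\bar v$ is a uniformly bi-Lipschitz bijection of $\R^3$, and $\Phi=u$, $\nabla\Phi=\nabla u$ a.e.\ in $\Omega^h$. Extend $\varphi$ to $\R^3$ with a comparable norm, and use in (\ref{eq2}) the mollifications $\phi_k$ of $\varphi\circ\Phi^{-1}$.

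Since $\Phi^{-1}$ preserves null sets, $\phi_k(u)\to\varphi$ and $(\nabla\phi_k)(u)\nabla u\to\nabla\varphi$ boundedly a.e.\ in $\Omega^h$. On $S^h\setminus\Omega^h$, the stress term is at most $Ch\delta^2\|\varphi\|_{W^{1,\infty}}$ by (G2) and (\ref{bad}). Replacing $\phi_k(u)$ by $\varphi$ in the force term on this set costs at most:
\[
C\|\varphi\|_{L^\infty}\|f^h\|_{L^2}|S^h\setminus\Omega^h|^{1/2}\le Ch^2\delta^2\|\varphi\|_{L^\infty}.
\]
Letting $k\to\infty$ proves (\ref{approx}).
\end{proof}

Define $T^h(x,s)=\delta^{-1}\det(\Id+hs\Pi)\,DW(F)$ if $x+hs\n\in\Omega^h$, and $T^h(x,s)=0$ otherwise. As in \cite{MuPa, Lew}, we work with the first two moments of the stress:
\[
N^h=\int_IT^h\,ds,\qquad M^h=\int_Is\,T^h(\Id+hs\Pi)^{-1}\,ds .
\]
Dividing (\ref{approx}) by $h\delta$, with $\varphi$ and $\nabla\varphi$ evaluated at $x+hs\n$, we get:
\begin{equation}\label{approx2}
\Big|\int_S\int_IT^h:\nabla\varphi-h\int_S\int_If\cdot Q^h\varphi\Big|\le C\delta\|\varphi\|_{W^{1,\infty}(S^h)} .
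\end{equation}

\begin{lemma}\label{stress}
The fields $T^h$ are bounded in $L^2(S\times I)$. Further, $N^h\rightharpoonup N$ and $M^h\rightharpoonup M$ in $L^2(S)$, where $N$ and $M$ are symmetric, $N\n=M\n=0$, and:
\[
N_{tan}=\mathcal L_2G_0,\qquad M_{tan}=\tfrac1{12}\mathcal L_2(\K V).
\]
\end{lemma}
\begin{proof}
Near $SO(3)$ one has $|DW(F)|\le C\dist(F,SO(3))$, so $|T^h|\le C|G^h|$. On the part of $\Omega^h$ where $|G^h|\le\delta^{-1/2}$, frame indifference and Taylor's formula give $T^h=R\,\mathcal L_3G^h+o(1)|G^h|$. The measure of the remaining part of $S\times I$ tends to $0$, and $R\to\Id$ boundedly in measure. Therefore $T^h\rightharpoonup T=\mathcal L_3G$ in $L^2$, and $T$ is symmetric.

For Lipschitz $\psi$ on $S\times I$, take $\varphi(x+hs\n)=h\psi(x,s)$ in (\ref{approx2}). Since $\nabla\varphi=\partial_s\psi\otimes\n+O(h)$, we obtain $\int_S\int_IT\n\cdot\partial_s\psi=0$, and hence $T\n=0$. Thus $\mathcal L_3G$ is orthogonal to all matrices with zero tangential minor. This means that $G$ attains the minimum defining $\mathcal Q_2(x,G_{tan})$, so $T_{tan}=\mathcal L_2G_{tan}$. It remains to integrate in $s$, using Lemma \ref{compact} (ii).
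\end{proof}

For $\tilde V\in\V$, denote the defect in (\ref{ELlin}) by:
\[
\mathcal E(\tilde V)=\int_Sf\cdot\bar Q\tilde V-\frac1{12}\int_S\mathcal L_2(\K V):\K\tilde V .
\]
This is a continuous linear functional on $\V$. All three convergence theorems rest on the following formula for it.

\begin{lemma}\label{balance}
Let $\tilde V\in\V$. Let $w=w^h:S\to\R^3$ and $a=a^h:S\to so(3)$ be Lipschitz, with $w\to\tilde V$ and $a\to\tilde A$ in $W^{1,2}(S)$. Assume that $\e\Lambda\to0$, where:
\[
\Lambda=\|w\|_{W^{1,\infty}}+\|a\|_{L^\infty}+h\|\nabla a\|_{L^\infty}.
\]
Then:
\[
\mathcal E(\tilde V)=\lim_{h\to0}\frac1h\int_SN^h:(\nabla w-a\nabla y).
\]
\end{lemma}
\begin{proof}
Take $\varphi(x+t\n)=w(x)+t\,a(x)\nu(x)$. By Lemma \ref{model}, $\|\varphi\|_{W^{1,\infty}}\le C\Lambda$. Also:
\begin{align*}
\nabla\varphi&=(\nabla w+t\nabla(a\nu))(\Id+t\Pi)^{-1}+a\nu\otimes\n\\
&=aH+(\nabla w-a\nabla y)+t\big(\nabla(a\nu)-(\nabla w)\Pi\big)(\Id+t\Pi)^{-1}.
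\end{align*}
Frame indifference makes $DW(F)F^T$ symmetric, so $T^h:aF=0$. Consequently:
\[
\Big|\int_S\int_IT^h:aH\Big|\le\|a\|_{L^\infty}\|T^h\|_{L^2}\|H-F\|_{L^2}\le C\delta\Lambda .
\]
Dividing (\ref{approx2}) by $h$, we arrive at:
\[
\Big|\frac1h\int_SN^h:(\nabla w-a\nabla y)+\int_SM^h:\big(\nabla(a\nu)-(\nabla w)\Pi\big)-\int_Sf\cdot Q^hw\Big|\le C\e\Lambda .
\]
Now $\|\nabla(a(\nu-\n))\|_{L^2}\le C\e|\log h|\,\|\nabla a\|_{L^2}+C\e\|a\|_{L^\infty}\to0$. Hence $\nabla(a\nu)-(\nabla w)\Pi$ converges to $\nabla(\tilde A\n)-\tilde A\Pi$ strongly in $L^2$, and we conclude by Lemma \ref{stress}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-vK}]
By Lemma \ref{compact} (iii) and Lemma \ref{stress}, $N_{tan}=\Sigma$. Using (\ref{approx2}) with $\varphi(x+t\n)=w(x)$ for a fixed Lipschitz $w$, we get $\int_S\Sigma:\sym\nabla w=0$. By density this gives (\ref{EL1}).

Given $\tilde V\in\V$, put $w=\Sm_\mu\tilde V$ and $a=\Sm_\mu\tilde A$. By (\ref{S2}) and (\ref{S3}) we have $\Lambda\le C(|\log h|+h/\mu)$, so Lemma \ref{balance} applies in view of (\ref{scales}). Further:
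\[
\frac1h(\nabla w-a\nabla y)=\frac1h\big(\nabla(w-\tilde V)+(\tilde A-a)P\big)-\frac\e h\,a\nabla U .
\]
The first term on the right is $O(\mu/h)$ in $L^2$, by (\ref{S1}). The second converges to $-\kappa\tilde AAP$ in $L^2$, because $a\to\tilde A$ and $\nabla U\to AP$ in $L^4$. Thus $\mathcal E(\tilde V)=-\kappa\int_S\Sigma:(\tilde AA)_{tan}$. Since $\Sigma$ is symmetric and $(\tilde AA)^T=A\tilde A$, this is (\ref{EL2}).
\end{proof}

\section{Convergence of equilibria of curved shells at higher energies}\label{sec3}

In this section $S$ is smooth. For a scale $\ell=\ell(h)\to0$, consider the smoothed mid-surface:
\[
y_\ell=\id+\e\,\Sm_\ell U .
\]
It is bounded in $W^{1,\infty}$ by Lemma \ref{model}. By (\ref{S1}) and (\ref{S4}):
\begin{equation}\label{yl}
\|y_\ell-\id\|_{W^{2,2}}\le C\e,\qquad\|y-y_\ell\|_{L^2}\le C\e\ell^2,\qquad\|y-y_\ell\|_{L^\infty}\le C\e\ell .
\end{equation}
We first show that it is enough to find approximate infinitesimal isometries of $y_\ell$.

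\begin{lemma}\label{transfer}
Let $\tilde V\in\V$ with $\tilde A$ Lipschitz. Suppose that $w_\ell\to\tilde V$ in $W^{2,2}(S,\R^3)$, $a_\ell\to\tilde A$ in $W^{1,2}(S,so(3))$, and:
\begin{equation}\label{crit}
\|\nabla w_\ell-a_\ell\nabla y_\ell\|_{L^2}+\|y-y_\ell\|_{L^2}+\|y-y_\ell\|_{L^\infty}\|a_\ell-\tilde A\|_{W^{1,2}}=o(h).
\end{equation}
Then $\mathcal E(\tilde V)=0$.
\end{lemma}
\begin{proof}
Define:
\[
a=\Sm_\mu a_\ell,\qquad w=\Sm_\mu w_\ell+a\,(y-y_\ell).
\]
Let $Z$ be the matrix field with $Z\tau=(\partial_\tau a)(y-y_\ell)$ for tangent $\tau$, and $Z\n=0$. The terms containing $\nabla y$ cancel in:
\begin{equation}\label{cancel}
\nabla w-a\nabla y=\big(\nabla\Sm_\mu w_\ell-a\nabla y_\ell\big)+Z .
\end{equation}
By (\ref{S1}), the bracket differs from $\nabla w_\ell-a_\ell\nabla y_\ell$ by $O(\mu)$ in $L^2$, so it is $o(h)$. Splitting $a=\Sm_\mu\tilde A+\Sm_\mu(a_\ell-\tilde A)$ and using (\ref{crit}) and (\ref{S2}), we find:
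\begin{align*}
\|Z\|_{L^2}&\le C\|y-y_\ell\|_{L^2}+C\|y-y_\ell\|_{L^\infty}\|a_\ell-\tilde A\|_{W^{1,2}}=o(h),\\
\|Z\|_{L^\infty}&\le C\|y-y_\ell\|_{L^\infty}\big(1+\mu^{-1}\|a_\ell-\tilde A\|_{W^{1,2}}\big)\le C(1+h/\mu).
\end{align*}
Together with (\ref{S2}) and (\ref{S3}), this gives $\Lambda\le C(|\log h|+h/\mu)$. Also $a\to\tilde A$ and $w\to\tilde V$ in $W^{1,2}$, since $\|a(y-y_\ell)\|_{W^{1,2}}\le C\e|\log h|+o(h)$. So Lemma \ref{balance} applies. As $N^h$ is bounded in $L^2$ and (\ref{cancel}) is $o(h)$ in $L^2$, we get $\mathcal E(\tilde V)=0$.
\end{proof}

On an elliptic surface, infinitesimal isometries persist under perturbations that are small in $W^{2,\infty}$. The proof uses the classical reduction to Weingarten's scalar equation. We solve that equation on a larger surface with the help of unique continuation, as in \cite[Section 3]{lemopa2}. Part (i) below is proved in \cite{lemopa2} for more regular boundaries.

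\begin{lemma}\label{persist}
Let $S$ be as in Theorem \ref{th-ell}.
\begin{enumerate}
\item[(i)] The fields $\tilde V\in\V$ with smooth $\tilde A$ are dense in $\V$.
\item[(ii)] There is $\eta>0$ with the following property. For every such $\tilde V$ and every $Y:S\to\R^3$ with $\|Y-\id\|_{W^{2,\infty}}\le\eta$, there exist $w\in W^{2,2}(S,\R^3)$ and $a\in W^{1,2}(S,so(3))$ such that $\nabla w=a\nabla Y$ and:
\[
\|w-\tilde V\|_{W^{2,2}}+\|a-\tilde A\|_{W^{1,2}}\le C(\tilde V)\,\|Y-\id\|_{W^{2,2}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} Let $S'$ be a slightly larger compact, connected, elliptic surface with smooth boundary, containing $S$ in its interior. Fix a smooth $\vartheta\ge0$ on $S'$ which vanishes on $S$ but not identically. Consider the elliptic operator:
\[
L\alpha=\dv(\Pi^{-1}\nabla\alpha)+\alpha\tr\Pi ,
\]
where $\Pi$ is inverted on the tangent plane. On complex-valued functions, $L+i\vartheta:W^{2,2}\cap W^{1,2}_0(S')\to L^2(S')$ is Fredholm of index $0$. If $\alpha$ is in its kernel, then multiplying by $\bar\alpha$ and taking imaginary parts gives $\int\vartheta|\alpha|^2=0$. So $L\alpha=0$ and $\alpha$ vanishes on an open set, whence $\alpha=0$ by unique continuation. The operator is therefore invertible. Extending data by zero and taking real parts, we obtain a bounded right inverse of $L:W^{2,2}(S)\to L^2(S)$.

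{\bf 2.} Identify a skew-symmetric field $a$ with the vector field $\omega$ such that $a\xi=\omega\times\xi$, and identify $1$-forms with tangent fields. With $\partial_1,\partial_2$ the derivatives along a positive orthonormal frame, put:
\[
m_Y=\partial_1Y\times\partial_2Y,\qquad c_Y(\omega)=\partial_1\omega\times\partial_2Y-\partial_2\omega\times\partial_1Y .
\]
As $S$ is simply connected, $a\nabla Y$ is a gradient if and only if $c_Y(\omega)=0$. Since $c_Y(\omega)\cdot\partial_jY=-m_Y\cdot\partial_j\omega$, for an immersion $Y$ this is equivalent to:
\[
\D_Y\omega:=\big(m_Y\cdot d\omega,\ m_Y\cdot c_Y(\omega)\big)=0 .
\]
Let $\mathcal H$ be the Hilbert space of pairs $(\zeta,\sigma)$, where $\zeta$ is a $1$-form and $\sigma$ a function on $S$, with $\zeta$, $d\zeta$, $\sigma\in L^2$. The key identity is:
\[
d(m_Y\cdot d\omega)=\sum_{k=1}^3d(m_Y)_k\wedge d\omega_k ,
\]
which contains no second derivatives of $\omega$. It shows that $\D_Y:W^{1,2}\to\mathcal H$ is bounded. Writing $\D=\D_{\id}$, it also gives, for $\|Y-\id\|_{W^{2,\infty}}\le1$:
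\begin{equation}\label{pert}
\|(\D_Y-\D)\omega\|_{\mathcal H}\le C\big\|\big(|\nabla(Y-\id)|+|\nabla^2(Y-\id)|\big)\,|\nabla\omega|\big\|_{L^2}.
\end{equation}
For a function $\alpha$ and a tangent field $\xi$, direct computation yields:
\begin{equation}\label{D}
\D(\alpha\n+\xi)=\big(\nabla\alpha-\Pi\xi,\ \dv\xi+\alpha\tr\Pi\big).
\end{equation}

{\bf 3.} By (\ref{D}), the elements of $\V$ correspond, up to additive constants, to the fields $\tilde\omega=\alpha\n+\Pi^{-1}\nabla\alpha$ with $\alpha\in W^{2,2}(S)$ and $L\alpha=0$. Extend such an $\alpha$ to $W^{2,2}\cap W_0^{1,2}(S')$. Then $g=(L+i\vartheta)\alpha$ vanishes on $S$, so it is the $L^2$ limit of smooth $g_k$ compactly supported in $S'\setminus S$. The real parts of $(L+i\vartheta)^{-1}g_k$ are smooth, lie in the kernel of $L$ on $S$, and converge to $\alpha$ in $W^{2,2}$. This proves (i).

{\bf 4.} We construct a bounded right inverse $\mathcal R:\mathcal H\to W^{1,2}$ of $\D$. Given $(\zeta,\sigma)\in\mathcal H$, extend $d\zeta$ by zero and solve the Dirichlet problem for the Laplacian on $S'$. The rotated gradient of the solution is a form $\zeta_1\in W^{1,2}$ with $d\zeta_1=d\zeta$ on $S$. Then $\zeta-\zeta_1=d\theta$ for a unique $\theta\in W^{1,2}(S)$ of zero mean. By step 1, solve:
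\[
L\alpha=\sigma-\theta\tr\Pi+\dv(\Pi^{-1}\zeta_1),\qquad\alpha\in W^{2,2}(S),
\]
and set $\mathcal R(\zeta,\sigma)=(\theta+\alpha)\n+\Pi^{-1}(\nabla\alpha-\zeta_1)$. Each operation is linear and bounded, and (\ref{D}) shows that $\D\mathcal R$ is the identity.

For small $\eta$, (\ref{pert}) implies that $(\D_Y-\D)\mathcal R$ has norm at most $1/2$ on $\mathcal H$. So there is $g\in\mathcal H$ with:
\[
g+(\D_Y-\D)\mathcal Rg=-(\D_Y-\D)\tilde\omega .
\]
Using (\ref{pert}) again, $\|g\|_{\mathcal H}\le C\|\nabla\tilde\omega\|_{L^\infty}\|Y-\id\|_{W^{2,2}}$. The field $\omega=\tilde\omega+\mathcal Rg$ solves $\D_Y\omega=0$. Let $w$ be the primitive of $a\nabla Y$ with the same mean as $\tilde V$. Its estimate follows from $\nabla(w-\tilde V)=(a-\tilde A)\nabla Y+\tilde A\nabla(Y-\id)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-ell}]
{\bf 1.} Take $\ell=h^{1/3}$ in case (i), and $\ell=h^{1/2}$ in case (ii). In case (i) we have $\e=o(h^{1/3})$, so in both cases $\e\ell^2=o(h)$. We claim that for every fixed $C_1$:
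\begin{equation}\label{local}
\sup_{x\in S}\|y-\id\|_{W^{2,2}(S\cap B(x,C_1\ell))}=o(\ell).
\end{equation}
In case (i) this is immediate from $\|y-\id\|_{W^{2,2}(S)}\le C\e=o(\ell)$. Case (ii) is treated in step 3.

{\bf 2.} By (\ref{local}) and the local forms of (\ref{S2}) and (\ref{S4}):
\[
\|y_\ell-\id\|_{W^{2,\infty}}\to0,\qquad\|y-y_\ell\|_{L^\infty}=o(\ell^2).
\]
Let $\tilde V\in\V$ have smooth $\tilde A$. Lemma \ref{persist} (ii) with $Y=y_\ell$, together with (\ref{yl}), provides $w_\ell$ and $a_\ell$ such that:
\[
\nabla w_\ell=a_\ell\nabla y_\ell,\qquad\|w_\ell-\tilde V\|_{W^{2,2}}+\|a_\ell-\tilde A\|_{W^{1,2}}\le C\e .
\]
The left hand side of (\ref{crit}) is then at most $C\e\ell^2=o(h)$. Hence $\mathcal E(\tilde V)=0$ by Lemma \ref{transfer}, and (\ref{ELlin}) follows from Lemma \ref{persist} (i).

{\bf 3.} It remains to prove (\ref{local}) in case (ii). For $x\in S$, choose a patch $D\subset S$ of diameter comparable to $h$, containing all points used to compute $\Sm_h$ near $x$. Choose it so that the cell $D^h\subset S^h$ above $D$ is uniformly bi-Lipschitz equivalent to a cube of side $h$. The rigidity estimate \cite[Theorem 3.1]{FJMgeo} holds on such cells with a uniform constant (see \cite[Appendix A]{lemopa1}). It gives $Q_x\in SO(3)$ with:
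\[
\fint_{D^h}|\nabla u-Q_x|^2\le Cq(x)^2,\qquad q(x)^2:=h^{-3}\int_{S^h\cap B(x,Ch)}W(\nabla u).
\]
Thus on $D$ we can write $\e\nabla V^h=(Q_x-\Id)P+Z_x$, with $\fint_D|Z_x|\le Cq(x)$.

Apply H\"older's inequality to $R-\Id$ and $\e V^h$ in $L^p$ with $2/p\le\gamma$, and to $G^h$ in $L^2$. We obtain, uniformly in $x$:
\[
\fint_{D^h}|\nabla u-\Id|+\e\fint_D\big(|V^h|+|\nabla V^h|\big)\le C\e h^{-\gamma}=o(1).
\]
In particular $|Q_x-\Id|\le o(1)+Cq(x)$. In a chart, $\e\nabla(\psi_iV^h)$ is therefore the sum of two fields on $D$. One has a gradient of mean size $o(1)+Cq(x)$, and the other is itself of mean size $Cq(x)$. Convolving with $\rho_h$ and differentiating, we get:
\[
|\nabla^2(y-\id)(x)|\le o(1)+Cq(x)/h .
\]
By Fubini's theorem and assumption (ii), the integral of $q^2/h^2$ over $S\cap B(x_0,C_1\ell)$ is $o(h)=o(\ell^2)$, uniformly in $x_0$. Since also $\|y-\id\|_{W^{1,\infty}}\to0$, this proves (\ref{local}).
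\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-loss}]
Take $\ell=\e^{1/(m+3)}$. The assumption on $e^h$ says exactly that $\e\ell^2=o(h)$. By density, it suffices to consider $\tilde V\in\V\cap W^{m+3,\infty}$. Put $U_\ell=\Sm_\ell U$ and $B=\sym(\tilde A\nabla U_\ell)_{tan}$. By (\ref{S2}), $\|\nabla U_\ell\|_{W^{j,\infty}}+\|B\|_{W^{j,\infty}}\le C\ell^{-j}$ for $1\le j\le m+2$.

Let $w_1$ solve (\ref{loss}). The field $X=\nabla w_1-\tilde A\nabla U_\ell$ vanishes on $\n$ and has a skew-symmetric tangential minor. Hence $a_1=X-(X^T\n)\otimes\n$ is skew-symmetric, and $a_1P=X$. Moreover:
\[
\e\|a_1\|_{L^\infty}\le C\e\ell^{-m-1}=C\ell^2,\qquad\e\big(\|w_1\|_{W^{2,\infty}}+\|a_1\|_{W^{1,\infty}}\big)\le C\e\ell^{-m-2}=C\ell .
\]
So $w_\ell=\tilde V+\e w_1$ and $a_\ell=\tilde A+\e a_1$ converge as required in Lemma \ref{transfer}, and:
\[
\nabla w_\ell-a_\ell\nabla y_\ell=-\e^2a_1\nabla U_\ell .
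\]
In view of (\ref{yl}), each of the three terms in (\ref{crit}) is $O(\e\ell^2)=o(h)$. Therefore $\mathcal E(\tilde V)=0$.
\end{proof}

\section{The limiting states of a plate}\label{sec4}

The equilibria in Theorem \ref{th-plate} are minimizers among axially symmetric deformations. They are critical by Palais' principle of symmetric criticality \cite{Palais}, which we verify directly. The point is that a plate cannot bend isometrically in an axially symmetric way.

We recall the limiting total energies for horizontal plates. For $2<\beta<4$ the limit \cite{FJMhier} is:
\begin{equation}\label{linK}
\frac1{24}\int_S\mathcal Q_2(\nabla^2v)-\int_Sf_3\,v,\qquad v\in W^{2,2}(S),\quad\det\nabla^2v=0,
\end{equation}
where $v=V\cdot e_3$. For $\beta=2$ it is Kirchhoff's functional \cite{FJMgeo} on $W^{2,2}$ isometric immersions $Y$, with second fundamental form $II_Y$:
\begin{equation}\label{Kir}
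\frac1{24}\int_S\mathcal Q_2(II_Y)-\int_Sf\cdot Y .
\end{equation}
The force in Theorem \ref{th-plate} satisfies:
\begin{equation}\label{moments}
\int_Sf=0,\qquad\int_Sf\otimes x=0,\qquad\int_Sf_3\,x_1^2=\frac\pi{24}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th-plate}]
{\bf 1.} Let $\mathcal G$ be the group of rotations about $e_3$. Call a map $u$ equivariant if $u(Oz)=Ou(z)$ for all $O\in\mathcal G$. Equivariant maps of zero mean form a weakly closed class in $W^{1,2}(S^h,\R^3)$, which contains $\id$. By (\ref{W}) and lower semicontinuity, $J^h$ has a minimizer $u^h$ in this class. As $J^h$ is translation invariant, $u^h$ minimizes among all equivariant maps.

Under (G1), $s\mapsto J^h(u^h+s\varphi)$ is differentiable at $0$ for every Lipschitz $\varphi$. Under (G2) the same is true of $s\mapsto J^h(u^h+s\,\phi\circ u^h)$, as in \cite[Theorem 2.4]{Ball}. Indeed, for bounded $X$ and small $s$ the derivative of $\log(1+W((\Id+sX)F))$ is bounded, so dominated convergence applies. Hence (\ref{eq1}), respectively (\ref{eq2}), holds for equivariant test fields.

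By isotropy and frame indifference, both sides of (\ref{eq1}) are unchanged when $\varphi$ is replaced by $O^T\varphi(O\,\cdot)$ with $O\in\mathcal G$. The same holds for $\phi$ in (\ref{eq2}). They are then also unchanged when the test field is replaced by its average over $\mathcal G$, which is equivariant. So $u^h$ is an equilibrium.

{\bf 2.} Let $\bar u^h$ be the average of $u^h$ across the thickness. By \cite[Theorem 6]{FJMhier} and Poincar\'e's inequality, there are $Q\in SO(3)$ and $b\in\R^3$ with:
\[
\|\bar u^h-Qx-b\|_{W^{1,2}(S)}\le Ch^{-1}E^h(u^h)^{1/2}.
\]
Using $J^h(u^h)\le J^h(\id)=0$ and (\ref{moments}), we get:
\[
E^h(u^h)\le h\sqrt{e^h}\int_Sf\cdot(\bar u^h-Qx-b)\le C\sqrt{e^h}\,E^h(u^h)^{1/2}.
\]
Thus $E^h(u^h)\le Ce^h$.

{\bf 3.} Let $2<\beta<4$. In Lemma \ref{compact} the rotations $Q^h$ may be changed by $O(\e)$, so we take for $Q^h$ the rotation nearest to $\fint_{S^h}\nabla u^h$. This mean commutes with $\mathcal G$. Hence so does $Q^h$, which means that $Q^h\in\mathcal G$. It follows that $\bar Qe_3=e_3$ and that $V^h$ and $V$ are equivariant.

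The horizontal part of $V\in\V$ is an infinitesimal rigid motion of the plane. It vanishes, because $V^h$ has zero mean and $\int_S(\nabla V^h)_{tan}$ is symmetric by the choice of $Q^h$. So $V=v(r)e_3$, where $r=|x|$.

We have $h/\e\to0$ and $\sym(R-\Id)=-\frac12(R-\Id)^T(R-\Id)$. Formula (\ref{gradV}) therefore gives:
\[
\frac1\e\sym\nabla V^h\to\frac12(A^2)_{tan}=-\frac12\nabla v\otimes\nabla v\quad\text{in }L^2(S).
\]
Let $\varrho^h(r)$ be the radial component of $V^h/\e$. In polar coordinates, the diagonal entries of this convergence read $\varrho^h/r\to0$ and $(\varrho^h)'\to-\frac12(v')^2$. Hence $v'=0$, and $V=0$.

The functions $v_s=sx_1^2$ are admissible in (\ref{linK}). By (\ref{moments}), their energy is $O(s^2)-\pi s/24$. So $V=0$ is not a critical point.

{\bf 4.} Let $\beta=2$. By \cite[Theorem 4.1]{FJMgeo}, a subsequence of $\bar u^h$ converges in $W^{1,2}$ to an isometric immersion $Y\in W^{2,2}$, which is equivariant and has zero mean. Write $Y(re_1)=(p(r),z(r))\in\R^2\times\R$. Isometry in the angular direction gives $|p|=r$, and so $|p'|\ge1$. Isometry in the radial direction gives $|p'|^2+(z')^2=1$. Hence $z'=0$ and $p/r$ is constant, that is, $Y(x)=Ox$ for some $O\in\mathcal G$.

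The isometric immersions:
\[
Y_s(x)=O\Big(\frac{\sin sx_1}s,\ x_2,\ \frac{1-\cos sx_1}s\Big)
\]
form a smooth curve through $Y_0=Y$. Their energy (\ref{Kir}) is $O(s^2)-\pi s/48$. So $Y$ is not a critical point.
\end{proof}

\begin{remark}\label{rem-W}
An admissible density in the class (G2) is $W(F)=|F|^4-12\log\det F-9$ for $\det F>0$. It is isotropic and polyconvex with quartic growth, so $E^h$ is weakly lower semicontinuous. In terms of the singular values $\lambda_i$ of $F$:
\[
W(F)=(|F|^2-3)^2+6\sum_i(\lambda_i^2-1-2\log\lambda_i)\ge6\sum_i(\lambda_i-1)^2 ,
\]
which gives (\ref{W}).

For an example with $|DW(F)|\le C(|F|+1)$, let $W$ be the quasiconvex envelope of $W_0=\dist^2(\cdot,SO(3))$; compare \cite{Zhang}. It is isotropic and frame indifferent, has quadratic growth, and makes $E^h$ weakly lower semicontinuous. Since $W_0-|\cdot|^2$ is concave, so is $W-|\cdot|^2$. Being also separately convex, $W$ is $\mathcal C^1$ with a linearly growing derivative \cite{BKK}. For $\varphi\in W^{1,\infty}_0((0,1)^3,\R^3)$, the rigidity estimate gives:
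\[
\int W_0(F+\nabla\varphi)\ge c\Big(W_0(F)+\int|\nabla\varphi|^2\Big),
\]
so $W\ge cW_0$. Finally, as $F\to\Id$ one has, uniformly in $X$:
\[
W_0(F+X)-W_0(F)-DW_0(F):X\ge W_0(\Id+X)-o(1)|X|^2 .
\]
This follows from Taylor's formula for small $X$, and from the local Lipschitz bound on $W_0$ otherwise. Integrating with $X=\nabla\varphi$ and using the previous inequality at $\Id$, we see that $W=W_0$ near $\Id$. Hence $W$ is smooth near $SO(3)$.
\end{remark}

\begin{remark}\label{rem-clamp}
In \cite{MoSc} the plate is clamped along a part of its boundary. To obtain an example in that setting, take the annulus $S=\{1\le|x|\le2\}$ and $f=e_3$, and impose $u^h=\id$ above the inner circle. Averaging over $\mathcal G$ preserves the vanishing of test fields there, so step 1 applies without the normalization of the mean. The boundary condition and the trace inequality allow $Q=\Id$, $b=0$ in step 2, and $Q^h=\Id$, $c^h=0$ in step 3. They also force the horizontal part of $V$ to vanish. As before, the limit is $V=0$ for $\beta>2$, and $Y=\id$ for $\beta=2$. It is not critical: use $v_s=s(x_1-1)_+^2$ in the first case, and the cylindrical bending of the part $\{x_1>1\}$ in the second.
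\end{remark}

\end{document}
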